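\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title{Growth of the Pythagoras number: Totally real extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much the Pythagoras number $p(K)$ of a real field can increase in a finite extension $L$. The classical bound is $[L:K]\,p(K)$. For totally real extensions of any degree, we replace it by the smallest power of $2$ larger than $p(K)$. This bound is attained, in every degree $d\ge2$, for each value of $p(K)$ in a range $3\cdot2^{n-1}\le p(K)<2^{n+1}$. We also construct real quadratic extensions with $p(K)=2^n+1$ and $p(L)\ge3\cdot2^{n-1}+1$. So adjoining one square root, or one variable, can multiply the Pythagoras number by more than any given constant smaller than $3/2$. The proofs combine Pfister forms with the topology of real models and of real places.
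\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this paper is to compare sums of squares in a real field and in its finite extensions. The Pythagoras number $p(K)$ of a field $K$ is the least $m$ such that every sum of squares of $K$ is a sum of $m$ squares. Hoffmann \cite{Hof} proved that it takes every positive integer value on real fields. Its growth under extensions of real fields is a standing problem (see \cite[Chapter 7]{Pfi} and the introductions of \cite{BZ,GL}). For a finite extension one has Pfister's bound
$$p(L)\le[L:K]\,p(K).$$
We ask whether the degree is needed in this bound, and which factor can actually occur.

Call a finite extension $L$ of a real field $K$ \emph{totally real} if, for every real closure $R$ of $K$, there are $[L:K]$ embeddings of $L$ in $R$ over $K$. An example is $K(\sqrt a)$, where $a$ is a sum of squares. Our main result concerns these extensions.

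\begin{maintheorem}[growth in totally real extensions]
Let $m$ and $n\ge0$ be integers with $2^n\le m<2^{n+1}$.

a) If $K$ is a real field with $p(K)=m$ and $L$ is a totally real extension of $K$, then $p(L)\le2^{n+1}$.

b) Suppose that $m>2^n$, and let $d\ge2$. There are a real field $K$ with $p(K)=m$ and a totally real extension $L$ of $K$ of degree $d$ such that
$$\begin{array}{ll}
p(L)\ge3\cdot2^{n-1}+1&\text{in all cases},\\[2pt]
p(L)\ge2^n+\lceil m/2\rceil&\text{if }2d\ge m,\\[2pt]
p(L)=2^{n+1}&\text{if }m\ge3\cdot2^{n-1}.
\end{array}$$
\end{maintheorem}

So, for totally real extensions, the factor $[L:K]$ may be replaced by $2$. Taking $m=2^n+1$, we see that it cannot be replaced by a constant smaller than $3/2$, even for quadratic extensions and even if an additive constant is allowed. When $3\cdot2^{n-1}\le m<2^{n+1}$, the theorem gives the exact maximum of $p(L)$ in each degree. We do not determine this maximum for the other values of $m$.

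The quadratic case of a) is easy. If $y\in L$ is a nonzero sum of squares, its trace and its norm are sums of $m$ squares in $K$, and
$$y=\frac{y^2+\mathrm N(y)}{\mathrm{Tr}(y)}.$$
In higher degree we use the fact that the space of real places of $K$ has dimension at most $p(K)$, together with an explicit norm identity.

For b), the field $K$ is obtained by repeatedly adjoining generic solutions of equations $x_1^2+\dots+x_m^2=b$. We follow one element $y$ of the extension along this process. The theory of Pfister forms shows that, if a step shortens $y$ below a certain length, then an identity $y=U+bV$, with $U$ and $V$ short sums of squares, was already available before the step. Such an identity forces a relation between Stiefel--Whitney classes on each real sheet of the extension. As $b$ comes from the base field, it contributes the same class on all the sheets. We choose $y$ so that the relations are incompatible.

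Towers of function fields of quadrics go back to Merkurjev \cite{Mer}, and were applied to Pythagoras numbers by Hoffmann \cite{Hof}. The use of line bundles on real models comes from the work of Swan \cite{Swa} and Kucharz \cite{Kuc}. Section \ref{related} says more about these connections.

Throughout, $D_F(k)$ is the set of sums of $k$ squares of the field $F$, zero included. A nonzero sum of squares of a real field is called \emph{totally positive}. By Artin's theorem, this amounts to being positive for all orderings.

\section{Sums of squares and line bundles}

Let us see why $y=s_1^2+\dots+s_N^2$ is not a sum of $N-1$ squares in $\R(s_1,\dots,s_N)$, a theorem of Cassels. Suppose that $y=f_1^2+\dots+f_{N-1}^2$. After blowing up, $(s_1:\dots:s_N)$ and $(f_1:\dots:f_{N-1})$ are continuous maps from a compact manifold to $\PP^{N-1}(\R)$ and $\PP^{N-2}(\R)$. The equality of the two sums implies that the two maps induce the same class $w$ in degree one. The first map gives $w^{N-1}\ne0$ and the second one gives $w^{N-1}=0$.

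In this section we put this argument in the form that we shall need.

\subsection{Models}

Let $F$ be a real field, finitely generated over $\R$. A \emph{model} of $F$ is a smooth irreducible projective variety $V$ over $\R$ with function field $F$. The set $V(\R)$ is a nonempty closed manifold of dimension $\dim V$, in which the real points of any nonempty Zariski open set are dense \cite{BCR}. We write
$$H^*(V)=H^*(V(\R);\Ft).$$

A model $V'$ of $F$ is \emph{above} $V$ if the birational map $V'\to V$ is a morphism. By Hironaka's theorems \cite{Hir}, finitely many rational maps from $V$ to projective varieties become morphisms on some model above $V$. A model is \emph{high enough} for an argument if the rational maps used in this argument are morphisms on it.

\begin{lemma}\label{degree}
Let $g:X\to Y$ be a continuous map between closed manifolds of the same dimension. Suppose that $g^{-1}(U)\to U$ is a homeomorphism for some dense open subset $U$ of $Y$. Then there is a degree preserving $H^*(Y;\Ft)$-linear map
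$$g_!:H^*(X;\Ft)\longrightarrow H^*(Y;\Ft)$$
with $g_!(1)=1$. In particular $g^*$ is injective.
\end{lemma}

\begin{proof}
Computing the degree mod $2$ at a point of $U$ in each component of $Y$, we get $g_*[X]=[Y]$. Define $g_!$ by Poincar\'e duality: $g_!(\eta)\cap[Y]=g_*(\eta\cap[X])$. Then $g_!(1)=1$, and linearity is the projection formula.
\end{proof}

The lemma applies to $V'(\R)\to V(\R)$ when $V'$ is above $V$.

\subsection{The class of a sum of squares}

\begin{definition}
Let $y=f_1^2+\dots+f_k^2\ne0$ in $F$, and let $V$ be a model on which $(f_1:\dots:f_k)$ is a morphism to $\PP^{k-1}$. We denote by $w(y)\in H^1(V)$ the first Stiefel--Whitney class of the pull-back of the tautological line bundle of $\PP^{k-1}(\R)$.
\end{definition}

These classes are compatible with pull-back to higher models and to models of larger fields.

\begin{proposition}\label{class}
Let $y=y_1+\dots+y_k$, where each $y_i$ is given as a nonzero sum of squares, and $y$ is given by juxtaposing these sums. Let $V$ be a high enough model.

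a) Each $y_i/y$ extends to a continuous function $V(\R)\to[0,1]$. The classes $w(y)$ and $w(y_i)$ agree on the open set $U_i$ where this function is positive.

b) The class $w(y)$ does not depend on the way $y$ is written as a sum of squares. Moreover $w(1)=0$, and $w(yx^2)=w(y)$ for $x\ne0$.

c) We have $\prod_{i=1}^k\bigl(w(y)+w(y_i)\bigr)=0$.
\end{proposition}

\begin{proof}
a) Let $f:V(\R)\to\PP^{r}(\R)$ be the map attached to $y$. The coordinates of $\PP^r$ are divided into $k$ blocks. The function $y_i/y$ is the composite of $f$ with the continuous function on $\PP^r(\R)$ which divides the sum of the squares of the $i$-th block by the sum of the squares of all coordinates. Where the latter function is positive, the projection onto the $i$-th block is defined, and it pulls the tautological bundle back to the tautological bundle. By density, the composite of $f$ with this projection is the map attached to $y_i$, restricted to $U_i$.

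b) Apply a) to $2y=y+y$, with two different representations of the two terms. Both open sets are the whole of $V(\R)$, so the two classes agree on a high enough model. By Lemma \ref{degree} they agree on any model where both are defined. The other two assertions are clear.

c) By a), the class $w(y)+w(y_i)$ comes from $H^1(V(\R),U_i;\Ft)$. So the product comes from the cohomology of $V(\R)$ relative to $U_1\cup\dots\cup U_k=V(\R)$, which is zero.
\end{proof}

\begin{corollary}\label{relation}
Let $y$ and $b$ be totally positive. If $y\in D_F(k)+b\,D_F(l)$, then on a high enough model
$$w(y)^k\bigl(w(y)+w(b)\bigr)^l=0.$$
\end{corollary}

\begin{proof}
Write $y$ as a sum of $k$ terms $u^2$ and $l$ terms $bv^2$. Drop the zero terms and apply b) and c). We get the vanishing of a factor of the given product.
\end{proof}

\section{A field with given Pythagoras number}\label{field}

In this section and the next one, we fix integers $n\ge1$, $m$ and $d\ge2$ with
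$$2^n<m<N,\qquad\text{where }N=2^{n+1}.$$
We start from the field of rational functions in $dN$ variables
$$K_0=\R(s_{ij}:1\le i\le d,\ 1\le j\le N),$$
and we put $a_i=s_{i1}^2+\dots+s_{iN}^2$.

\subsection{Generic steps and towers}

For a nonzero element $b$ of a field $F$ of characteristic zero, let $F_b$ be the fraction field of
$$F[x_1,\dots,x_m]/(x_1^2+\dots+x_m^2-b).$$
This is the function field of the projective quadric defined by the form $\varphi_b=m\times\qf1\perp\qf{-b}$, and it is a regular extension of $F$. When $F$ is real and $b$ is totally positive, we call $F\subset F_b$ a \emph{generic step}. In this case $F_b$ is real, because the quadric has smooth points over the real closures of $F$.

\begin{definition}
A \emph{tower} is a field obtained from $K_0$ by finitely many generic steps.
\end{definition}

A tower is real and finitely generated over $\R$, and $K_0$ is algebraically closed in it.

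Define an increasing sequence of fields, beginning with $K_0$, as follows. The field $K_{r+1}$ is the fraction field of the tensor product over $K_r$ of the fields $(K_r)_b$, for all nonzero sums of squares $b$ of $K_r$. Let $K$ be the union of the $K_r$.

\begin{proposition}\label{union}
Every finite subset of $K$ is contained in a subfield which is a tower. The field $K$ is real and $p(K)\le m$.
\end{proposition}

\begin{proof}
We argue by induction on $r$. A finite subset of $K_{r+1}$ is expressed with finitely many coefficients in $K_r$ and with the generic solutions attached to finitely many elements $b_1,\dots,b_k$. Choose a tower $F\subset K_r$ which contains the coefficients and in which the $b_i$ are sums of squares. The field generated over $F$ by the generic solutions is $(\cdots(F_{b_1})\cdots)_{b_k}$, which is a tower.

So $-1$ is not a sum of squares in $K$. Finally, a sum of squares of $K_r$ is a sum of $m$ squares in $K_{r+1}$.
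\end{proof}

\subsection{What the generic steps preserve}

Let $A=\Ft[X_1,\dots,X_d]$, and let $A_q$ be its homogeneous part of degree $q$. We only consider models on which the classes $w_i=w(a_i)$ are defined.

\begin{definition}
A \emph{retraction} on a model $V$ of a tower is a family of linear maps $\pi:H^q(V)\to A_q$, for $0\le q<m$, such that $\pi(1)=1$ and
$$\pi(w_i\,\eta)=X_i\,\pi(\eta)\qquad\text{whenever }\deg\eta\le m-2.$$
\end{definition}

\begin{proposition}\label{retraction}
Every tower has a model $V$ such that $V$ and all the models above $V$ carry a retraction.
\end{proposition}

The proposition follows, by induction on the number of generic steps, from the next lemma.

\begin{lemma}\label{steps}
a) The field $K_0$ has a model $V_0$ with a retraction. On this model $w_1^{N-1}\ne0$.

b) If $V$ has a retraction and $V'$ is above $V$, then $V'$ has a retraction.

c) If a tower $F$ has a model with a retraction and $F\subset F_b$ is a generic step, then $F_b$ has a model with a retraction.
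\end{lemma}

\begin{proof}
a) Take $V_0=(\PP^{N-1})^d\times(\PP^1)^d$, with coordinates $(s_{i1}:\dots:s_{iN})$ and $(1:s_{i1})$. Restriction to a slice $\PP^{N-1}(\R)^d\times\{\mathrm{point}\}$ is a ring homomorphism
$$H^*(V_0)\longrightarrow A/(X_1^N,\dots,X_d^N)$$
which sends $w_i$ to $X_i$. Its target coincides with $A$ in degrees less than $N$.

b) Compose the retraction with the map $g_!$ of Lemma \ref{degree}.

c) Write $b=f_1^2+\dots+f_k^2$. By b), there is a model $V$ of $F$ with a retraction $\pi$ on which $(f_1:\dots:f_k)$ is a morphism. Let $\lambda$ be the pull-back of $\mathcal O(1)$, and let $\sigma_1,\dots,\sigma_k$ be the corresponding sections, which generate $\lambda$. The section $\sigma=\sum\sigma_i^2$ of $\lambda^{\otimes2}$ is invertible on a Zariski open set $V^\circ$ containing $V(\R)$.

In the total space of $\lambda^{\oplus m}$ over $V^\circ$, consider the subvariety $W^\circ$ with equation $x_1^2+\dots+x_m^2=\sigma$. It is smooth, irreducible and quasi-projective, and its function field is $F_b$. The set $W^\circ(\R)$ is the sphere bundle of a real vector bundle of rank $m$ over $V(\R)$, so it is compact. By \cite{Hir}, $W^\circ$ is an open subset of a model $W$ of $F_b$ on which the projection extends to a morphism $g:W\to V$. Being compact and dense, $W^\circ(\R)$ is the whole of $W(\R)$.

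The Gysin sequence
$$H^{q-m}(V)\longrightarrow H^q(V)\stackrel{g^*}{\longrightarrow}H^q(W)\longrightarrow H^{q-m+1}(V)$$
shows that $g^*$ is bijective for $q\le m-2$ and injective for $q=m-1$. Put $\pi'(g^*\eta)=\pi(\eta)$, and extend $\pi'$ linearly in any way in degree $m-1$. A class of degree at most $m-2$ on $W$ is of the form $g^*\eta$, and
$$\pi'(w_i\,g^*\eta)=\pi(w_i\,\eta)=X_i\,\pi'(g^*\eta).\qedhere$$
\end{proof}

\begin{corollary}\label{pK}
The Pythagoras number of $K$ is equal to $m$.
\end{corollary}

\begin{proof}
If $a_1$ were a sum of $m-1$ squares in $K$, it would be one in some tower. By Corollary \ref{relation} and Proposition \ref{retraction}, we would have $w_1^{m-1}=0$ on a model with a retraction. But $\pi(w_1^{m-1})=X_1^{m-1}\ne0$.
\end{proof}

\section{Lower bounds}

\subsection{Some totally real extensions}

We want an extension with $d$ real sheets, and an element which is comparable to $a_i$ on the $i$-th sheet. Put
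$$\Pi(T)=(T-1)\cdots(T-d),\qquad q_i(T)=\frac{\Pi(T)}{T-i},$$
$$a=a_1+\dots+a_d,\qquad\varepsilon=\frac{a_1\cdots a_d}{8\,a^d\,(1+a)},$$
and consider the polynomials
$$P(T)=\Pi(T)+\varepsilon,\qquad Y(T)=a_1\,q_1(T)^2+\dots+a_d\,q_d(T)^2.$$
Let $I_i$ be the interval $[i-\frac14,i+\frac14]$.

\begin{lemma}\label{sheets}
a) The polynomial $P$ is irreducible over every tower and over $K$.

b) Give positive values to $a_1,\dots,a_d$ in a real closed field. Then $P$ has exactly one root $e_i$ in each interval $I_i$, and
$$a_i\,q_i(e_i)^2\ge Y(e_i)/d.$$
\end{lemma}

\begin{proof}
a) Let $v$ be the valuation of $K_0$ defined by the irreducible polynomial $1+a$. We have $v(\varepsilon)=-1$. If $e$ is a root of $P$, any extension of $v$ satisfies $v(e)<0$, and then $d\,v(e)=-1$. So $P$ is irreducible over $K_0$. It remains irreducible over any field in which $K_0$ is algebraically closed.

b) On $I_i$ we have $|q_i|\ge3/4$. So $\Pi$ takes values of opposite signs, and of absolute value at least $3/16$, at the two ends of $I_i$. As $0<\varepsilon\le1/8$, the polynomial $P$ has a root $e_i$ in $I_i$, and these are its $d$ roots.

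For $l\ne i$ we have $|q_l(e_i)|=\varepsilon/|e_i-l|\le4\varepsilon/3$. From $\varepsilon\le a_i/(8a)$ we get $a_l\varepsilon^2\le a_i/64$. Hence
$$a_l\,q_l(e_i)^2\le a_i/36\le a_i\,q_i(e_i)^2.\qedhere$$
\end{proof}

From now on $e$ is a root of $P$, and
$$L=K(e),\qquad y=Y(e).$$
By the lemma, $L$ is a totally real extension of $K$ of degree $d$. The same holds for $F(e)$ over any tower $F$. Together with Corollary \ref{pK}, the following theorem gives the lower bounds stated in the introduction.

\begin{theorem}\label{lower}
a) Let $c\ge1$ be an integer with $2c<m$. Suppose that $c$ is a power of $2$ or that $c<d$. Then $y$ is not a sum of $2^n+c$ squares in $L$.

b) If $m\ge3\cdot2^{n-1}$, then $y$ is not a sum of $2^{n+1}-1$ squares in $L$.
\end{theorem}

Indeed, we may always take $c=2^{n-1}$, and we may take $c=\lceil m/2\rceil-1$ when $2d\ge m$. The proof occupies the next two subsections.

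\subsection{Some impossible identities}

\begin{proposition}\label{obstruction}
a) The element $y$ is not a sum of $N-1$ squares in $K_0(e)$.

b) Let $c$ be as in Theorem \ref{lower} a). Let $F$ be a tower and $b$ a totally positive element of $F$. Then
$$y\notin D_{F(e)}(c)+b\,D_{F(e)}(c).$$
\end{proposition}

\begin{proof}
Let $F$ be a tower, $b\in F$ a totally positive element, and $V$ a model of $F$ on which $\xi=w(b)$ is defined. We first show that, if $y\in D_{F(e)}(k)+b\,D_{F(e)}(l)$, then
$$w_i^k\,(w_i+\xi)^l=0\quad\text{in }H^*(V),\qquad i=1,\dots,d.\eqno{(1)}$$

Choose a high enough model $W$ of $F(e)$. In particular we have morphisms $g:W\to V$ and $e:W\to\PP^1$. Choose a nonempty Zariski open set $V^\circ\subset V$ on which the $a_i$ and $\varepsilon$ are regular and invertible, and over which $W$ is the \'etale covering with equation $P(T)=0$. The $a_i$ are positive on $V^\circ(\R)$.

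By Lemma \ref{sheets} b) and density, $e$ maps $W(\R)$ into $I_1\cup\dots\cup I_d$. So the part $W_i$ of $W(\R)$ where $e\in I_i$ is open and closed, hence a closed manifold. The map $g_i:W_i\to V(\R)$ induced by $g$ is a homeomorphism over $V^\circ(\R)$. By Lemma \ref{degree}, $g_i^*$ is injective.

Again by Lemma \ref{sheets} b) and density, the continuous function $a_i\,q_i(e)^2/y$ is at least $1/d$ on $W_i$. By Proposition \ref{class} a) and b), the restriction of $w(y)$ to $W_i$ is $g_i^*w_i$. The restriction of $w(b)$ is $g_i^*\xi$. Restricting the relation of Corollary \ref{relation} to $W_i$ and using the injectivity of $g_i^*$, we obtain (1).

a) Take $V=V_0$, $b=1$, $k=N-1$ and $l=0$. Then (1) contradicts Lemma \ref{steps} a).

b) By Proposition \ref{retraction} we may choose $V$ with a retraction $\pi$. Suppose that (1) holds with $k=l=c$. These relations have degree $2c<m$, so we may apply $\pi$ to them. We get $X_i^c\,Q(X_i)=0$ for all $i$, where
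$$Q(T)=\sum_{r=0}^c\binom cr\,\pi(\xi^r)\,T^{c-r}\ \in A[T].$$
Thus the monic polynomial $Q$, of degree $c$, has the $d$ distinct roots $X_1,\dots,X_d$ in the domain $A$. This is impossible if $c<d$. If $c$ is a power of $2$, then $Q(T)=T^c+\pi(\xi^c)$ and we get $X_1^c=X_2^c$, which is false as well.
\end{proof}

\subsection{Elimination of the generic steps}

We write $F(\psi)$ for the function field of the projective quadric defined by a regular quadratic form $\psi$ over $F$, of dimension at least $2$ and different from the hyperbolic plane. For $\psi=\qf{1,y}$ this field is $F(\sqrt{-y})$. We recall three classical facts (see \cite[Chapters I and X]{Lam}).
\begin{itemize}
\item The form $t\times\qf1\perp\qf z$ is a subform of $k\times\qf1$ if and only if $z\in D_F(k-t)$. Here $z\ne0$ and $t<k$. This follows from Witt cancellation.
\item An isotropic Pfister form is hyperbolic, and the nonzero values of a Pfister form make a group. In particular $D_F(2^k)$ is closed under multiplication.
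\item (Subform theorem) If an anisotropic Pfister form over $F$ becomes isotropic over $F(\psi)$, and if $\psi$ represents $1$, then $\psi$ is a subform of this Pfister form.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\ell=2^n+c$ in case a) and $\ell=N-1$ in case b). In case a) we have $c<2^n$, so $\ell\le N-1$ in both cases. By Proposition \ref{union}, it is enough to prove that $y\notin D_{F(e)}(\ell)$ for every tower $F$.

We use induction on the number of generic steps. For $F=K_0$ the claim is Proposition \ref{obstruction} a). Suppose that it holds for $F$ and fails for $F_b$. Since $F_b(e)=F(e)_b$, Lemma \ref{elimination} below, applied to the field $F(e)$, gives
$$y\in D_{F(e)}(c)+b\,D_{F(e)}(c),$$
where in case b) we take $c=2^{n-1}$, a power of $2$ with $2c<m$. This contradicts Proposition \ref{obstruction} b).
\end{proof}

\begin{lemma}\label{elimination}
Let $E$ be a real field and let $y$ and $b$ be totally positive elements of $E$. Suppose that $y$ is a sum of $\ell$ squares in $E_b$, but not in $E$.

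a) If $\ell=2^n+c$ with $1\le c<2^n$, then $y\in D_E(c)+b\,D_E(c)$.

b) If $\ell=N-1$ and $m\ge3\cdot2^{n-1}$, then $y\in D_E(2^{n-1})+b\,D_E(2^{n-1})$.
\end{lemma}

\begin{proof}
Put $t=N-\ell\ge1$ and $\psi=t\times\qf1\perp\qf y$. The Pfister form $N\times\qf1$ is anisotropic over $E$. It does not contain $\psi$, since $y\notin D_E(\ell)$. By the subform theorem, it remains anisotropic over $E(\psi)$.

Over $E_b$ the form $N\times\qf1$ does contain $\psi$. So it is isotropic over $E_b(\psi)=E(\psi)(\varphi_b)$. By the subform theorem over $E(\psi)$, the form $\varphi_b=m\times\qf1\perp\qf{-b}$ is a subform of $N\times\qf1$ over $E(\psi)$. This means that
$$-b\in D_{E(\psi)}(N-m).\eqno{(2)}$$

a) The field $E'=E(\sqrt b)$ is real, so $2^n\times\qf1$ is anisotropic over $E'$. As $N-m\le2^n-1$, relation (2) shows that this form is isotropic over $E'(\psi)$. So it contains $\psi$ over $E'$. Since $2^n-t=c$, we obtain $y\in D_{E'}(c)$. If $E'=E$, we are done. Otherwise write $y=\sum_{i=1}^c(u_i+v_i\sqrt b)^2$ with $u_i,v_i\in E$. Comparing coordinates in the basis $(1,\sqrt b)$, we get $y=\sum u_i^2+b\sum v_i^2$.

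b) Here $\psi=\qf{1,y}$ and $N-m\le2^{n-1}$. The Pfister form $2^{n-1}\times\qf{1,b}$ is positive definite, hence anisotropic, over $E$. By (2) it is isotropic over $E(\psi)$. So it contains $\qf{1,y}$, and in particular it represents $y$.
\end{proof}

The same field $K$ gives a result on rational function fields.

\begin{corollary}\label{variable}
For every $n\ge1$ there is a real field $K$ with $p(K)=2^n+1$, and a polynomial of degree $2$ which is a sum of squares in $K[T]$ but not a sum of $3\cdot2^{n-1}$ squares in $K(T)$. In particular
$$p(K(T))\ge\frac{3\,p(K)-1}{2}.$$
\end{corollary}

\begin{proof}
Take $m=2^n+1$, $d=2$ and the polynomial $Y(T)=a_1(T-2)^2+a_2(T-1)^2$. If $Y$ were a sum of $3\cdot2^{n-1}$ squares in $K(T)$, it would be one in $K[T]$, by Cassels' theorem \cite[Chapter IX]{Lam}. Substituting $e$ for $T$ would contradict Theorem \ref{lower} a) with $c=2^{n-1}$.
\end{proof}

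\section{An upper bound independent of the degree}

In this section $K$ is any real field with $p(K)\le m$, where $m\ge1$. Two totally positive elements $y$ and $y'$ of a real field are \emph{comparable} if there is an integer $C$ such that $y\le Cy'$ and $y'\le Cy$ for all orderings.

\begin{theorem}\label{upper}
Let $L$ be a totally real extension of $K$. Every totally positive element of $L$ is a product of two sums of $m+1$ squares. So, if $m<2^{n+1}$, then $p(L)\le2^{n+1}$.
\end{theorem}

\begin{proof}
Let $y\in L$ be totally positive. By Proposition \ref{comparable} below, $y$ is comparable to an element $y'$ of $D_L(m+1)$. The quotient $y/y'$ is comparable to $1$, so it belongs to $D_L(m+1)$ by Proposition \ref{units}. The last assertion holds because $D_L(2^{n+1})$ is closed under multiplication.
\end{proof}

\subsection{The dimension of the space of real places}

For a real field $F$, let $M(F)$ be the space of places $F\to\R\cup\{\infty\}$, with the coarsest topology for which the elements of $F$ are continuous functions. Let $H(F)$ be the ring of elements which are finite at all these places. We use the following standard facts \cite[\S9]{LamO}.
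\begin{itemize}
\item The space $M(F)$ is compact Hausdorff and $H(F)$ separates its points. So, by the Stone--Weierstrass theorem, every continuous real function on $M(F)$ is a uniform limit of elements of $H(F)$.
\item Each ordering determines a place, and an element with a finite positive value at this place is positive for the ordering. By compactness, an element which is finite and positive on the whole of $M(F)$ is comparable to $1$.
\end{itemize}

We write $\dim$ for the covering dimension. A compact Hausdorff space $X$ satisfies $\dim X\le m$ if and only if every continuous map from a closed subset of $X$ to the sphere $S^m$ extends to $X$ \cite[Section 3.2]{Eng}. For a vector $f$, we write $|f|^2$ for the sum of the squares of its coordinates.

\begin{lemma}\label{dimension}
a) For every $f\in K^{m+1}$ there is a vector $u\in K^{m+1}$, orthogonal to $f$, with $|u|^2=1$.

b) We have $\dim M(K)\le m$.

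c) If $L$ is a real finite extension of $K$, then $\dim M(L)\le m$.
\end{lemma}

\begin{proof}
a) Since $p(K)\le m$, there is a vector $g\in K^m\times\{0\}$ with $|g|^2=|f|^2$. There is an isometry of $K^{m+1}$ sending $g$ to $f$: the identity if $f=g$, and the reflection along $f-g$ otherwise. Take for $u$ the image of the last basis vector.

b) Let $Z$ be closed in $M(K)$ and let $\phi:Z\to S^m$ be continuous. Extend $\phi$ to a continuous map $\Phi:M(K)\to\R^{m+1}$, and choose $f\in H(K)^{m+1}$ within $1/4$ of $\Phi$. The vector $u$ given by a) has its coordinates in $H(K)$. The vector $f'=f+u/4$ is within $1/2$ of $\Phi$, and it vanishes nowhere because $|f'|^2=|f|^2+1/16$.

Choose a continuous function $\chi:M(K)\to[0,1]$, equal to $1$ on $Z$ and to $0$ where $|\Phi|\le3/4$. Then $\chi\Phi+(1-\chi)f'$ vanishes nowhere and agrees with $\phi$ on $Z$. Dividing it by its norm gives the required extension.

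c) The restriction map $\rho:M(L)\to M(K)$ is continuous. Its fibres are finite, because a place has finitely many extensions to a finite field extension. Let $\mathcal U$ be a finite open covering of $M(L)$. The points of a fibre have pairwise disjoint open neighbourhoods, each contained in a member of $\mathcal U$. As $\rho$ is closed, every point of $M(K)$ has an open neighbourhood whose inverse image is a finite disjoint union of open sets, each contained in a member of $\mathcal U$.

By b), the covering of $M(K)$ by these neighbourhoods has a finite open refinement in which no point belongs to more than $m+1$ sets. Take the inverse images of these sets and split them into their disjoint pieces. We obtain a refinement of $\mathcal U$ with the same property.
\end{proof}

\begin{proposition}\label{comparable}
Let $L$ be a real finite extension of $K$. Every totally positive element of $L$ is comparable to a sum of $m+1$ squares.
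\end{proposition}

\begin{proof}
Comparability is transitive, and it is preserved when the same square is added to both elements. So it is enough to treat a sum of $m+2$ nonzero squares. Dividing by one of them, we are reduced to $1+|f|^2$ with $f\in L^{m+1}$.

On the closed subset of $M(L)$ where $|f|^2=1$, the vector $f$ defines a map to $S^m$. By Lemma \ref{dimension} c), this map extends to a continuous map $\phi:M(L)\to S^m$. Define $h_0:M(L)\to\R^{m+1}$ as $\phi-f$ where $|f|^2\le1$, and as $0$ where $|f|^2$ is at least $1$ or infinite. This map is continuous, and $|f+h_0|\ge1$ wherever $f$ is finite.

Choose $h\in H(L)^{m+1}$ within $1/2$ of $h_0$. The element
$$\frac{|f+h|^2}{1+|f|^2}$$
is finite and positive at the places where all coordinates of $f$ are finite. It takes the value $1$ at the other places. So it is comparable to $1$.
\end{proof}

\subsection{An identity for the elements comparable to 1}

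This is the only point in the proof of Theorem \ref{upper} where the extension has to be totally real. The identity below is an explicit instance of the norm principle for quadratic forms \cite[Chapter VII]{Lam}, applied to an element which is negative at exactly one real point over each ordering of $K$.

\begin{proposition}\label{units}
Let $L$ be a totally real extension of $K$, and let $x\in L$ be comparable to $1$. There is an identity
$$x\,v^2=u^2+b$$
with $u,v\in L$, $v\ne0$, and $b$ a totally positive element of $K$. In particular $x\in D_L(m+1)$.
\end{proposition}

\begin{proof}
Let $d=[L:K]$, and suppose that $1/C\le x\le C$ for all orderings of $L$. Choose a polynomial $r\in\Q[T]$ with $|t\,r(t)^2-1|<1/d$ for all real $t\in[1/C,C]$. By Tarski's principle the same inequality holds in every real closed field. Replacing $x$ by $x\,r(x)^2$, we may assume that $|x-1|<1/d$ for all orderings of $L$.

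Let $x_1=x,x_2,\dots,x_d$ be the images of $x$ under the $K$-embeddings of $L$ in an algebraic closure of $L$, and choose square roots $z_i$ of the $x_i$. Consider the product over the $2^d$ choices of signs
$$\nu=\prod\bigl(d-1-(\pm z_1\pm\dots\pm z_d)\bigr).$$
It is a symmetric polynomial in $x_1,\dots,x_d$ with integer coefficients, so $\nu\in K$.

Let $R$ be a real closure of $K$. As $L$ is totally real, we may compute $\nu$ in $R$, with $|x_i-1|<1/d$ for all $i$. Taking the positive square roots, we also have $|z_i-1|<1/d$. So $z_1+\dots+z_d>d-1$. A sum $\pm z_1\pm\dots\pm z_d$ with at least one minus sign is smaller than
$$(d-1)\Bigl(1+\frac1d\Bigr)-\Bigl(1-\frac1d\Bigr)=d-1.$$
Exactly one factor of $\nu$ is therefore negative, and the others are positive. Hence $b=-\nu$ is totally positive in $K$.

Now consider the polynomial
$$G(T)=\prod\bigl(d-1-T-(\pm z_2\pm\dots\pm z_d)\bigr).$$
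Its coefficients are symmetric polynomials in $x_2,\dots,x_d$. These elements are the roots of the quotient by $T-x$ of the characteristic polynomial of $x$ over $K$. So $G\in L[T]$. Write $G(T)\equiv u+vT$ modulo $T^2-x$, with $u,v\in L$. Then
$$-b=\nu=G(z_1)\,G(-z_1)=u^2-x\,v^2.$$
Finally $v\ne0$, because $u^2+b\ne0$ in the real field $L$.
\end{proof}

The theorem of the introduction is now proved. Part a) is Theorem \ref{upper}. Part b) follows from Corollary \ref{pK} and Theorem \ref{lower}, together with a) for the equality.

\subsection{Related results of Pfister, Hoffmann and Kucharz}\label{related}

Pfister's bound $p(L)\le[L:K]\,p(K)$ holds for all finite extensions of a real field \cite[Chapter 7]{Pfi}. Theorem \ref{upper} removes the degree from this bound for totally real extensions. It therefore applies also to the infinite algebraic extensions which are increasing unions of totally real ones. For example, $p(L)\le2$ for every such extension of a real pythagorean field. The theorem says nothing about extensions which are not totally real.

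Pfister also proved that $p(K(T))\le2^{k+1}$ if and only if $-1$ is a sum of $2^k$ squares in every nonreal finite extension of $K$ (see \cite{BZ}). This criterion locates $p(K(T))$ between two consecutive powers of $2$. It does not detect the growth in Corollary \ref{variable}, where the value $2^n+1$ and the bound $3\cdot2^{n-1}+1$ lie in the same interval $(2^n,2^{n+1}]$.

The existence of a real field with Pythagoras number $m$ is Hoffmann's theorem \cite{Hof}. The generic steps of Section \ref{field}, and the idea of controlling them with Pfister forms, are due to him. What we add to this construction is Proposition \ref{retraction}, which says that the steps preserve the cohomology of the real models in degrees less than $m$, and its use on several sheets at once.

Swan \cite{Swa} used real projective spaces to construct ideals with many generators in Pr\"ufer domains, extending an example of Sch\"ulting. Kucharz \cite{Kuc} studied the number of generators of ideals in real holomorphy rings. His results imply that a real function field of transcendence degree $r$ over $\R$ has Pythagoras number at least $r+1$ (see \cite{Gri}). The case $l=0$ of Corollary \ref{relation} is an argument of this kind. By itself it cannot give Theorem \ref{lower}, since $M(L)$ has dimension at most $m$ by Lemma \ref{dimension}. It is Lemma \ref{elimination} which turns a representation by $2^n+c$ squares into a relation of degree $2c$.

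\begin{remark}
The following table gives the largest value of $p(L)$, over all totally real extensions $L$ of real fields $K$ with $p(K)=m$, for some small $m$.
$$\begin{array}{c|c|c|c|c|c|c}
m&3&5&6,\,7&9,\,10&11&12,\dots,15\\\hline
\max p(L)&4&7\text{ or }8&8&13\text{ to }16&14\text{ to }16&16
\end{array}$$
The best constant $\gamma$ such that $p(L)\le\gamma\,p(K)+O(1)$ for totally real extensions satisfies $3/2\le\gamma\le2$. We do not know its exact value.
\end{remark}

\end{document}
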